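\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\bo}{\mathbf o}
\newcommand{\dd}{\,\mathrm d}

\title[The sharp threshold for ground states on Cartan-Hadamard manifolds]{The sharp attraction threshold for aggregation-diffusion ground states on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sum of the entropy and an attractive interaction energy with potential $h(d(x,y))$, on $n$-dimensional Cartan-Hadamard manifolds with sectional curvatures in $[-c,0]$. Fetecau and Park showed that superlinear growth of $h$ confines the diffusion, and that a slope larger than $2(n-1)\sqrt c$ suffices on homogeneous manifolds. We prove that the exact threshold for the whole class is $(n-1)\sqrt c\,\theta+2\log\theta$. No symmetry and no negative upper bound on the curvature are assumed. The result comes from a logarithmic Hardy-Littlewood-Sobolev inequality whose kernel is optimal both at zero and at infinity. Behind it is a Kunze-Stein estimate without a group: on every such manifold, integration over balls of a given radius has $L^2$ norm at most a dimensional constant times its norm on hyperbolic space. The hyperbolic isodiametric inequality also holds on these manifolds, up to a dimensional constant.
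\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$, with distance $d$ and volume measure $\mathrm dx$, and let $h$ be a non-decreasing function. The free energy of a probability density $\rho$ is
\begin{equation}\label{eq:energy}
E[\rho]=\int_M\rho\log\rho\dd x+\frac12\iint_{M\times M}h(d(x,y))\rho(x)\rho(y)\dd x\dd y .
\end{equation}
Its formal Wasserstein gradient flow is the aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho),\qquad W*\rho(x)=\int_Mh(d(x,y))\rho(y)\dd y .
\]
The entropy decreases when mass spreads out, and the interaction energy decreases when mass gathers. The basic question is how much attraction is needed for the two to balance in a ground state.

In $\R^n$ the answer was given by Carrillo, Delgadino and Patacchini \cite{CDP}. The critical potential is $2n\log\theta$, which reflects the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality \cite{Be,CL}. Fetecau and Park \cite{FP} posed the question on Cartan-Hadamard manifolds, in terms of bounds on the sectional curvature $\calK$. For $-c\le\calK\le0$ they proved that minimizers with a prescribed centre of mass exist if $h$ grows superlinearly. On homogeneous manifolds they reduced this to linear growth with a slope larger than $2(n-1)\sqrt c$. For $\calK\le-c$ they proved nonexistence when the slope is smaller than $(n-1)\sqrt c$. Later works treat unbounded curvature \cite{FP2}, slow diffusion on hyperbolic space \cite{CFP1} and fast diffusion \cite{CFP2}. For linear diffusion and bounded curvature, these works leave open the critical slope, and also whether any linear growth yields minimizers on a manifold without symmetry.

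We show that the critical growth for the class $-c\le\calK\le0$ is
\[
(n-1)\sqrt c\,\theta+2\log\theta .
\]
At this growth the energy is bounded below on every manifold of the class. If the coefficient $2$ is increased by any amount, spreading is excluded. Minimizers then exist once their location is fixed, and they exist with no constraint if $M$ is homogeneous or covers a compact manifold. On hyperbolic space there is no minimizer at or below the critical growth.

The main step is a new logarithmic HLS inequality. The inequality of \cite{FP} is transported from a tangent space, and it charges a density of diameter $D$ with the volume of a ball of radius $D$. The sharp inequality requires radius $D/2$. This is not a matter of containment, since Jung's theorem only places a set of diameter $D$ in a ball of radius $\sqrt{n/(2n+2)}\,D$. On hyperbolic space one can symmetrize (see \cite{BS,CFP1}), but a general manifold has no reflections. We prove instead an $L^2$ bound for the kernel $\mathbf 1_{\{d\le\ell\}}$. Bounds of this kind go back to Kunze and Stein \cite{KS}. Versions without a group are known for harmonic manifolds of purely exponential growth \cite{BKP} and for affine buildings \cite{Pa}, where radial harmonic analysis is available. On trees they follow by splitting a geodesic into a descending and an ascending part \cite{Ha,NT}, an argument that needs thin triangles. We know of no earlier result of this kind for general manifolds with $-c\le\calK\le0$.

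The difficulty lies in the fat triangles. We show that a geodesic consists of a descending part, an ascending part, and a middle part that runs along almost flat half-planes. We then prove that pairs of points in almost flat half-planes obey the $L^2$ bound with the smaller exponent $(n-2)/2$ in place of $(n-1)/2$. This is done by an induction on the dimension of the flats. The gain in the exponent makes the contribution of the middle part summable.

Section \ref{sec:main} states the results, and Section \ref{sec:geom} collects the geometric tools. Nonexistence is proved in Section \ref{sec:non}. Section \ref{sec:flats} contains the estimate near flats, Section \ref{sec:HLS} the logarithmic HLS inequality, and Section \ref{sec:exist} the existence proof. Several lemmas are proved in the appendices.

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions, definitions and setup}
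We work under two hypotheses.
\smallskip

\noindent(\textbf M) $M$ is a complete, simply connected Riemannian manifold of dimension $n\ge2$, and its sectional curvatures satisfy $-c\le\calK\le0$ for a constant $c>0$.
\smallskip

\noindent(\textbf W) $h:[0,\infty)\to[-\infty,\infty)$ is non-decreasing and lower semi-continuous, and
\[
\liminf_{\theta\to0+}\,(h(\theta)-A_0\log\theta)>-\infty\qquad\text{for some }0<A_0<2n .
\]
The condition at zero is the one used in \cite{FP} to exclude blow-up.
\smallskip

{\em Notation.} Closed balls are denoted by $B_r(x)$, volume by $|\cdot|$, and the inverse of $\exp_o$ by $\log_o$. For a fixed pole $o$ we put $\theta_x=d(o,x)$. We write $a^\pm=\max(\pm a,0)$, $\log^\pm s=(\log s)^\pm$, and
\[
\nu=n-1,\qquad \calS[\rho]=\int_M\rho\log\rho\dd x .
\]

{\em Admissible densities.} Let $\calA$ be the set of probability densities with $\int\theta_x\rho<\infty$ and $\int\rho\log^+\rho<\infty$. On $\calA$ the entropy is finite and $E$ takes values in $(-\infty,\infty]$; see \eqref{eq:young}. Without symmetry, a minimizing sequence may drift towards a region of more favourable curvature. To fix its location we use
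\[
\calA_{o,r}=\Big\{\rho\in\calA:\ \int_{B_r(o)}\rho\dd x\ge\tfrac12\Big\}.
\]
This replaces the centre of mass constraint of \cite{FP}. Near the critical growth our energy bound controls only a logarithmic moment, which is not enough to pass the centre of mass to a weak limit.

\subsection{Main results}

\begin{theorem}[Logarithmic HLS inequality with the optimal kernel]\label{thm:HLS}
Assume {\rm(\textbf M)} and set
\[
\Psi_c(\theta)=\log\theta+(n-1)\log\frac{\sinh(\sqrt c\,\theta/2)}{\sqrt c/2}.
\]
There is a constant $C_n$, depending only on $n$, such that for all $\rho\in\calA$,
\begin{equation}\label{eq:HLS}
\int_M\rho\log\rho\dd x+\iint_{M\times M}\Psi_c(d(x,y))\rho(x)\rho(y)\dd x\dd y\ge-C_n .
\end{equation}
\end{theorem}

\begin{theorem}[Existence of a global minimizer]\label{thm:exist}
Assume {\rm(\textbf M)}, {\rm(\textbf W)} and
\begin{equation}\label{eq:hyp}
\liminf_{\theta\to\infty}\big(h(\theta)-(n-1)\sqrt c\,\theta-A_\infty\log\theta\big)>-\infty\qquad\text{for some }A_\infty>2 .
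\end{equation}
Then $\inf_\calA E$ is finite, and the following hold.
\begin{enumerate}
\item[(i)] For all $o\in M$ and $r>0$, $E$ attains its minimum on $\calA_{o,r}$.
\item[(ii)] There is $r_0=r_0(n,c,h)$ such that every $\rho\in\calA$ with $E[\rho]\le\inf_\calA E+1$ belongs to $\calA_{x,r_0}$ for some $x\in M$.
\item[(iii)] If the isometry group of $M$ acts cocompactly, then $E$ attains its minimum on $\calA$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonexistence by spreading]\label{thm:non}
Assume {\rm(\textbf M)}, {\rm(\textbf W)}, $\calK\le-c_M<0$ and
\[
\limsup_{\theta\to\infty}\big(h(\theta)-(n-1)\sqrt{c_M}\,\theta-2\log\theta\big)<\infty .
\]
Then $E$ has no minimizer on $\calA$. If the upper limit is $-\infty$, then $\inf_\calA E=-\infty$.
\end{theorem}

Theorems \ref{thm:HLS} and \ref{thm:exist} rest on the following geometric result.

\begin{theorem}[Kunze-Stein and isodiametric estimates]\label{thm:KS}
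Assume {\rm(\textbf M)} with $c=1$.
\begin{enumerate}
\item[(i)] For all $\ell>0$ and all non-negative $f,g\in L^2(M)$,
\[
\iint_{d(x,y)\le\ell}f(x)g(y)\dd x\dd y\le C_n(1+\ell)\,e^{(n-1)\ell/2}\,\|f\|_2\|g\|_2 .
\]
\item[(ii)] For all probability densities $f,g$, with the convention $\log^-\infty=0$,
\[
(n-1)\iint_{M\times M}d(x,y)f(x)g(y)\dd x\dd y\ge\log^-\|f\|_\infty+\log^-\|g\|_\infty-C_n .
\]
In particular, a measurable set of diameter $D$ has volume at most $e^{C_n/2}e^{(n-1)D/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier results]
The integrated inequality of \cite{FP} is \eqref{eq:HLS} with $\Psi_{4c}$ in place of $\Psi_c$. As $c\to0$, $\Psi_c$ tends to the Euclidean kernel $n\log\theta$. On a homogeneous manifold the minimizer in Theorem \ref{thm:exist}(iii) can be moved to have any prescribed centre of mass, so that part contains the homogeneous existence theorem of \cite{FP}.
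\end{remark}

\begin{remark}[Sharpness]
Let $M$ be the hyperbolic space of curvature $-c$, and let $h$ satisfy (\textbf W) with $h(\theta)=a\theta+b\log\theta+O(1)$ at infinity. By Theorems \ref{thm:exist} and \ref{thm:non}, a ground state exists if and only if $a>(n-1)\sqrt c$, or $a=(n-1)\sqrt c$ and $b>2$. Moreover, \eqref{eq:HLS} fails for every non-decreasing kernel $\Psi$ with $\Psi-\Psi_c\to-\infty$ at infinity (see Section \ref{sec:non}) or at zero (test with small balls). For $c=1$ and $\ell\ge1$, Theorem \ref{thm:KS}(i) has the exact order of the hyperbolic operator norm; see \cite{ADY}. The results are thus optimal for the class (\textbf M), although an individual manifold, such as $\R^n$, can have a lower threshold. The constants $C_n$ come from compactness arguments and are not explicit.
\end{remark}

\section{Comparison results in differential geometry}\label{sec:geom}

Inequality \eqref{eq:HLS} is invariant under scaling of the metric, as are the statements of Theorem \ref{thm:exist}. Except in Section \ref{sec:non}, we therefore take $c=1$. Unless we say otherwise, $C$ denotes constants that depend only on $n$.

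\subsection{Distance and volume comparison}
We use the following standard facts \cite{BH,Ch}.

Since $\calK\le0$, the map $\log_o$ is $1$-Lipschitz and $M$ is a CAT(0) space. In a CAT(0) space, $t\mapsto d(y,\gamma(t))^2-t^2$ is convex along unit-speed geodesics $\gamma$, and the squared diagonals of a quadrilateral have sum at most that of the squared sides. The distance to a closed convex set $Z\subset M$ is convex, and is $C^1$ outside $Z$. If $z\in Z$ is the point nearest to $q$, then the angle at $z$ between $q$ and any other $z'\in Z$ is at least $\pi/2$, so $d(q,z')^2\ge d(q,z)^2+d(z,z')^2$. Take $z'$ nearest to a second point $q'$. The quadrilateral inequality for $q,q',z',z$ then gives
\begin{equation}\label{eq:proj}
d(q',z)^2\le d(q',Z)^2+d(q,q')^2 .
\end{equation}

Since $\calK\ge-1$, the Hessian of $d(y,\cdot)$ is at most $\coth d(y,\cdot)$, and for unit vectors $v,w\in T_xM$,
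\begin{equation}\label{eq:rauch}
d(\exp_x rv,\exp_x rw)\le\angle(v,w)\sinh r .
\end{equation}
Volume comparison gives $C^{-1}r^n\le|B_r(x)|\le Ce^{\nu r}$ for all $r$, and $|B_r(x)|\le Cr^n$ for $r\le10$. In particular $e^{-n\theta_x}$ is integrable and $1/d(x,\cdot)$ is locally integrable. Young's inequality $ab\le e^a+b\log b$ yields
\begin{equation}\label{eq:young}
\rho\log\rho+n\theta_x\rho+e^{-n\theta_x}\ge0,\qquad
\rho(y)\log\frac1{d(x,y)}\le\frac1{d(x,y)}+\rho(y)\log^+\rho(y).
\end{equation}
Hence, under (\textbf W), the negative parts of both integrands in \eqref{eq:energy} are integrable for $\rho\in\calA$.

\subsection{Approximate flats}
Let $0<\eta<1$ and $\ell>0$. An {\em $\eta$-flat} of dimension $m$ and scale $\ell$ is a map $\varphi:\{z\in\R^m:|z|\le1/\eta\}\to M$, not necessarily continuous, such that
\[
\big|\ell^{-1}d(\varphi(z),\varphi(z'))-|z-z'|\big|\le\eta\qquad\text{for all }z,z' .
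\]
For $m\ge2$, an {\em $\eta$-half-flat} is defined in the same way on the half-ball where $z_m\ge0$. A function $u:M\to\R$ has {\em slope} $g\in\R^m$ on $\varphi$ if
\[
\big|\ell^{-1}\big(u(\varphi(z))-u(\varphi(0))\big)-\langle g,z\rangle\big|\le\eta\qquad\text{for all }z .
\]
If $\eta$ is increased, these properties persist after restricting $\varphi$. The standard basis of $\R^m$ is $e_1,\dots,e_m$.

The next three lemmas are approximate forms of facts about flats in CAT(0) spaces. They are proved in Appendix \ref{app:flats}. In each of them, $\eta$ does not depend on $M$, on the scale, or on the points and functions involved.

\begin{lemma}\label{lem:dim}
If $m>n$ and $\eta$ is small enough, there are no $\eta$-half-flats of dimension $m$.
\end{lemma}

\begin{lemma}[Extension]\label{lem:ext}
Given $m\ge1$, $0\le\kappa<1$ and $\eta'\in(0,1)$, there is $\eta\in(0,\eta')$ with the following property. Let $\varphi$ be an $\eta$-flat of dimension $m$ on which a distance function $d(o,\cdot)$ has slope $g$, with $|g|\le\kappa$. Then there is an $\eta'$-half-flat $\Phi$ of dimension $m+1$ and the same scale, with $\Phi(z,0)=\varphi(z)$, on which $d(o,\cdot)$ has the unit slope
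\[
\hat g=\big(g,-\sqrt{1-|g|^2}\big).
\]
Every $1$-Lipschitz function with a unit slope $g'$ on $\varphi$ has slope $(g',0)$ on $\Phi$.
\end{lemma}

\begin{lemma}[No shortcuts]\label{lem:two}
Let $g_1,\dots,g_m$ be a basis of $\R^m$ consisting of unit vectors, and let $\delta>0$. Then the following holds for all small $\eta$. Let $\varphi,\varphi'$ be $\eta$-flats of dimension $m$ and scale $\ell$. Suppose that for each $i$ a function $d(o_i,\cdot)$ has slope $g_i$ on both, and that $|d(o_i,\varphi(0))-d(o_i,\varphi'(0))|\le\eta\ell$. Then $d(\varphi(0),\varphi'(e_1))\ge(1-\delta)\ell$.
\end{lemma}

\section{Nonexistence of a global minimizer}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Scale the metric so that $c_M=1$. Constants in this proof may depend on all the data. The volume density in polar coordinates is at least $\sinh^\nu\theta$, and $h(\theta)\le\nu\theta+2\log(1+\theta)+C$ for all $\theta$.

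Suppose that $\rho\in\calA$ is a minimizer. Its first moment is finite, so the triangle inequality gives
\[
W*\rho(x)\le\nu\theta_x+2\log(1+\theta_x)+C .
\]
Let $\sigma$ be the uniform density on a bounded set of positive volume. Differentiate $E[(1-t)\rho+t\sigma]$ at $t=0+$, using monotone convergence for the difference quotients of $s\log s$. This gives
\[
\int(\log\rho+W*\rho)\,\sigma\ge\int(\log\rho+W*\rho)\,\rho>-\infty .
\]
Since the set is arbitrary, $\rho(x)\ge C^{-1}e^{-\nu\theta_x}(1+\theta_x)^{-2}$ almost everywhere. Then $\int\theta_x\rho\ge C^{-1}\int_1^\infty\mathrm d\theta/\theta=\infty$, a contradiction.

For the second assertion, let $\rho_R$ be the law of $\exp_o(tv)$, where $t$ and $v$ are independent and uniform on $[R,2R]$ and on the unit sphere. For $R\ge1$ we have $\calS[\rho_R]\le-\log R-\frac32\nu R+C$. Let $\omega(R)=\sup_{\theta\ge2R}(h(\theta)-\nu\theta-2\log\theta)$. Since $h(d(x,y))\le h(\theta_x+\theta_y)$, the interaction energy is at most $\frac32\nu R+\log(4R)+\frac12\omega(R)$. Hence $E[\rho_R]\le C+\frac12\omega(R)\to-\infty$.
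\end{proof}

\section{Pairs of points in approximate flats}\label{sec:flats}

\subsection{Norms of relations}
Fix a maximal $1$-separated set $\Lambda\subset M$ and a Borel map $p:M\to\Lambda$ with $d(x,p(x))\le1$. A ball of radius $r$ contains at most $Ce^{\nu r}$ points of $\Lambda$. For a relation $R\subset M\times M$, let $\hat R$ be the $0$--$1$ matrix of the set $\{(p(x),p(y)):(x,y)\in R\}$, and let $\|R\|$ be its operator norm on $\ell^2(\Lambda)$. This quantity is monotone in $R$. Writing $\circ$ for composition of relations, we have
\begin{equation}\label{eq:rules}
\|R\cup R'\|\le\|R\|+\|R'\|,\qquad\|R\circ R'\|\le\|R\|\,\|R'\|,\qquad\|\{d\le r\}\|\le Ce^{\nu r}.
\end{equation}
The following weak form of the operator norm localization property of \cite{CTWY} is proved in Appendix \ref{app:loc}.

\begin{lemma}[Localization]\label{lem:loc}
For every $\varepsilon>0$ there is $K=K(n,\varepsilon)$ such that, for all $\ell\ge1$ and $R\subset\{d\le2\ell\}$,
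\[
\|R\|\le2e^{\varepsilon\ell}\sup_{o\in M}\|R\cap(B_{K\ell}(o)\times M)\| .
\]
\end{lemma}

A {\em type} is a tuple $\tau=(m;g_1,\dots,g_k)$ with $m\ge2$, $k\ge0$, $g_i\in\R^m$ and $|g_i|\le1$. For $\bo=(o_1,\dots,o_k)\in M^k$, let $R(\tau,\bo,\eta,\ell)$ be the set of pairs $(\varphi(0),\varphi(e_1))$, where $\varphi$ is an $\eta$-flat of dimension $m$ and scale $\ell$ on which each $d(o_i,\cdot)$ has slope $g_i$. Define
\begin{equation}\label{eq:exp}
\chi(\tau)=\lim_{\eta\to0}\ \limsup_{\ell\to\infty}\ \frac1\ell\log\ \sup\|R(\tau,\bo,\eta,\ell)\| .
\end{equation}
The supremum is over all $n$-dimensional $M$ satisfying (\textbf M) with $c=1$, and all $\Lambda$, $p$ and $\bo$. The limit in $\eta$ exists by monotonicity. Define $R^+$ and $\chi^+$ in the same way with half-flats, so that $\chi\le\chi^+$. Put
\[
\beta=\frac{n-2}2 .
\]
The goal of this section is the following estimate, in which no slopes are prescribed.

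\begin{proposition}\label{prop:gap}
$\chi^+(2;\emptyset)\le\beta$.
\end{proposition}

We first treat types whose slopes form a basis. Then we use localization to add slopes one at a time.

\subsection{A full set of slopes}
The first step of the next proof is the argument behind Mather's graph theorem \cite{Ma}: the direction of a curve calibrated by a given function is a Lipschitz function of its position.

\begin{lemma}\label{lem:count}
Let $T\ge4$, $\eta=e^{-2T}$, $z\in\Lambda$, and let $u:M\to\R$ be $1$-Lipschitz. Consider all $\eta$-half-flats $\Phi$ of dimension $2$ and scale $1$ such that $p(\Phi(0))=z$ and $u$ has slope $e_1$ on $\Phi$. They produce at most $Ce^{(n-2)T}$ different pairs $\big(p(\Phi(-Te_1)),p(\Phi(Te_1))\big)$.
\end{lemma}

\begin{proof}
{\em Step 1.} Let $\Phi,\Phi'$ be two such half-flats. Suppose that $x=\Phi(\zeta)$ and $y=\Phi'(\zeta')$ satisfy $d(x,y)\le e^{-T}=\sqrt\eta$, for some $\zeta,\zeta'\in[0,1]^2$. We claim that, for both signs and some $C_1=C_1(n)$,
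\begin{equation}\label{eq:close}
d(\Phi(\pm Te_1),\Phi'(\pm Te_1))\le C_1 .
\end{equation}
Put $x^\pm=\Phi(\zeta\pm Te_1)$ and $y^\pm=\Phi'(\zeta'\pm Te_1)$. The distances of these four points from $x$ lie in $[T-1,T+1]$. For two of them, $a$ and $b$, the function
\[
F_{ab}(q)=d(a,q)+d(q,b)-d(a,b)
\]
is non-negative, and on $B_2(x)$ it has gradient of norm at most $2$ and Hessian at most $4$. A gradient step of length $|\nabla F_{ab}|/4$ shows that $|\nabla F_{ab}|^2\le8F_{ab}$ on $B_1(x)$.

We have $F_{x^-x^+}(x)\le3\eta$ and $F_{y^-y^+}(y)\le3\eta$. Taylor's formula at $y$ then gives $F_{y^-y^+}(x)\le C\eta$. Moreover,
\[
d(x^-,y^+)+d(y^-,x^+)\ge u(y^+)-u(x^-)+u(x^+)-u(y^-)\ge d(x^-,x^+)+d(y^-,y^+)-6\eta .
\]
It follows that $F_{x^-y^+}(x)+F_{y^-x^+}(x)\le C\eta$. Let $v^\pm$ and $w^\pm$ be the unit vectors at $x$ that point to $x^\pm$ and $y^\pm$. By the gradient bound, $|v^-+v^+|$, $|v^-+w^+|$ and $|w^-+v^+|$ are at most $Ce^{-T}$. Hence $|v^\pm-w^\pm|\le Ce^{-T}$, and \eqref{eq:rauch} gives $d(x^\pm,y^\pm)\le C$. This proves \eqref{eq:close}.

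{\em Step 2.} Let $\Phi_1,\dots,\Phi_N$ be half-flats as in the statement, no two of which satisfy \eqref{eq:close}. Apply them to a grid of mesh $2e^{-T}$ in $[0,1]^2$. By Step 1 we obtain at least $Ne^{2T}/4$ points of $B_3(z)$ that are $e^{-T}$-separated. By volume comparison there are at most $Ce^{nT}$ such points, so $N\le Ce^{(n-2)T}$. Choose a maximal family. Every $\Phi$ then satisfies \eqref{eq:close} with some $\Phi_i$, so the number of pairs is at most $CN$.
\end{proof}

We use the Shannon entropy $H$ of discrete random variables and the Rokhlin distance
\[
\Delta(X,Y)=H(X|Y)+H(Y|X)=2H(X,Y)-H(X)-H(Y).
\]
It satisfies the triangle inequality and $|H(X)-H(Y)|\le\Delta(X,Y)$. If $X,Y$ take values in $\Lambda$ and $d(X,Y)\le r$, then $\Delta(X,Y)\le C(1+r)$.

Let $A$ be a finite $0$--$1$ matrix of norm $\lambda>0$, and let $f,g$ be non-negative unit vectors with $Ag=\lambda f$ and $A^{\mathsf T}f=\lambda g$. The probability law $f(x)A(x,y)g(y)/\lambda$ has marginals $f^2$ and $g^2$. A pair $(X,Y)$ with this law therefore satisfies
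\begin{equation}\label{eq:perron}
\Delta(X,Y)=2\log\lambda .
\end{equation}

\begin{lemma}\label{lem:full}
If $m\ge2$ and $g_1,\dots,g_m$ is a basis of unit vectors, then $\chi(m;g_1,\dots,g_m)\le\beta$.
\end{lemma}

\begin{proof}
Call the type $\tau$. Fix $T\ge4$, and let $\alpha$ be the number $\eta$ given by Lemma \ref{lem:ext} for dimension $1$, $\kappa=0$ and $\eta'=e^{-2T}$. Then fix $\delta\in(0,1)$, take $\eta\le\delta$ as in Lemma \ref{lem:two}, and take $K=K(n,\delta)$ from Lemma \ref{lem:loc}. Let $\ell\ge4T$. Constants $C_T$ depend only on $n$ and $T$.

{\em Step 1: calibration.} The relation $R(\tau,\bo,\eta,\ell)\cap(B_{K\ell}(o)\times M)$ is a union of at most $(2K/\eta+2)^m$ relations $R'$, on each of which the numbers $d(o_i,x)$, for $(x,y)\in R'$, vary by at most $\eta\ell$. Fix one non-empty $R'$, and let $u$ be the distance to the set of its first coordinates. By Lemma \ref{lem:two},
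\[
u(x)=0,\qquad u(y)\ge(1-\delta)\ell\qquad\text{for all }(x,y)\in R' .
\]

Let $(x,y)=(\varphi(0),\varphi(e_1))\in R'$. Let $\gamma:\R\to M$ be the unit-speed geodesic with $\gamma(0)=x$ and $\gamma(a)=y$, where $|a-\ell|\le\delta\ell$. The function $s-u(\gamma(s))$ is non-decreasing, and it varies by at most $2\delta\ell$ on $[0,a]$.

Next put $q^\pm=\varphi(\pm e_2/\eta)$ and $f^\pm(s)=d(q^\pm,\gamma(s))$. These functions are convex. They are at most $(1/\eta+2\eta)\ell$ at $s=0$ and $s=a$, hence on $[0,a]$, and their sum is at least $(2/\eta-\eta)\ell$. So $f^+$ has oscillation at most $5\eta\ell$, and total variation at most $10\delta\ell$, on $[0,a]$.

Let $J=\lfloor\ell/T\rfloor$. Call $i\in\{1,\dots,J-1\}$ {\em regular} if $[iT-1/\alpha,iT+1/\alpha]$ lies in $[0,a]$ and both $s-u(\gamma(s))$ and $f^+$ vary by at most $\alpha$ on this interval. At most $C_T(\delta\ell+1)$ indices are not regular. For regular $i$, the map $t\mapsto\gamma(iT+t)$ is an $\alpha$-flat of dimension $1$ and scale $1$, on which $u$ has slope $1$ and $d(q^+,\cdot)$ has slope $0$. By Lemma \ref{lem:ext} it extends to a half-flat of the kind counted in Lemma \ref{lem:count}.

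{\em Step 2: entropy.} Take a finite submatrix of $\hat R'$ of norm $\lambda>0$, and a random pair $(X,Y)$ as in \eqref{eq:perron}. For each value of $(X,Y)$ choose a pair in $R'$ that projects to it, with its flat and its geodesic $\gamma$. Set
\[
Z_i=p(\gamma(iT)),\qquad k_i=H(Z_{i-1},Z_{i+1}\,|\,Z_i).
\]
Conditioning on whether $i$ is regular, and using Lemma \ref{lem:count}, we get
\[
k_i\le(n-2)T+C+CT\,\PP(i\text{ is not regular}).
\]
Since $H(Z_{i-1},Z_{i+1})\le k_i+H(Z_i)$, we also have
\[
\Delta(Z_{i-1},Z_{i+1})\le2k_i+2H(Z_i)-H(Z_{i-1})-H(Z_{i+1}).
\]
Sum over $1\le i\le J-1$. The second differences on the right telescope, and their sum is at most $CT$. The left side consists of a chain through the even indices and a chain through the odd ones, so it is at least $2\Delta(Z_0,Z_J)-CT$. Finally, $Z_0=X$ and $d(Z_J,Y)\le\delta\ell+T+2$. Therefore
\[
2\log\lambda=\Delta(X,Y)\le(n-2)\ell+C\ell/T+C_T(\delta\ell+1).
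\]
The same bound holds for $2\log\|R'\|$. The number of pieces $R'$ is bounded independently of $\ell$, so Lemma \ref{lem:loc} gives $\chi(\tau)\le\beta+C/T+C_T\delta$. Let $\delta\to0$ and then $T\to\infty$.
\end{proof}

\subsection{Adding a slope}
We write $(\tau,g)$ for the type $\tau$ with the vector $g$ appended.

\begin{lemma}\label{lem:add}
Let $\tau=(m;g_1,\dots,g_k)$ with $k<m$, and let $G$ be the set of $g\in\R^m$ with $|g|\le1$ and $g\notin\operatorname{span}(g_1,\dots,g_k)$. If $\chi(\tau,g)\le\beta$ for all $g\in G$, then $\chi^+(\tau)\le\beta$.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and take $K=K(n,\varepsilon)$ from Lemma \ref{lem:loc}. For each $g\in G$ choose a value $\eta(g)$ of $\eta$ for which the upper limit in \eqref{eq:exp}, for the type $(\tau,g)$, is less than $\beta+\varepsilon$. The open balls with centres $g$ and radii $\eta(g)^2/4$ cover $G$. Choose a countable subcover, with centres $a_1,a_2,\dots$, and put $\eta_i=\eta(a_i)$. Given $M$, $\bo$, $\ell$ and a further point $o$, let
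\[
Q_N=\bigcup_{i\le N}R\big((\tau,a_i),(\bo,o),\eta_i,\ell/N\big).
\]
For each fixed $N$ and all large $\ell$ we have, uniformly in the other data,
\begin{equation}\label{eq:QN}
\|Q_N\|\le Ne^{(\beta+\varepsilon)\ell/N}.
\end{equation}

{\em Claim.} There are $\eta$ and $N_0$, independent of $M,\bo,o,\ell$, with the following property. For every $(x,y)\in R^+(\tau,\bo,\eta,\ell)$ with $d(o,x)\le K\ell$, there are $N\le N_0$ and points $x_0,\dots,x_N$ such that
\[
d(x,x_0)\le\varepsilon\ell,\qquad d(x_N,y)\le\varepsilon\ell,\qquad d(x_r,x_{r+1})\le2\ell/N,
\]
and all but at most $\varepsilon N$ of the pairs $(x_r,x_{r+1})$ belong to $Q_N$.

Suppose not. For each $j\ge2$ take a counterexample with $\eta=1/j$ and $N_0=j$, given by a half-flat $\varphi_j$ of scale $\ell_j$. Pass to the ultralimit described in Appendix \ref{app:flats}. We obtain an isometric embedding $\varphi$ of the half-space $\{z_m\ge0\}$ into a CAT(0) space. The additional points converge to a point $o$ of that space, because their rescaled distances from $\varphi_j(0)$ are at most $K$.

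The function $F(z)=d(o,\varphi(z))$ is $1$-Lipschitz, and $F^2$ is strictly convex. Let $w\ne0$ be orthogonal to $g_1,\dots,g_k$. On each line parallel to $w$, the derivative $\partial_wF$ vanishes at most once. Hence, at almost every point of the half-space, $F$ is differentiable and $\nabla F\in G$. By Fubini's theorem there is an interior point $z_0$ with $|z_0|<\varepsilon/4$ such that this holds at $z_t=z_0+te_1$ for almost every $t\in[0,1]$.

Let $I_N$ be the set of $t\in[0,1]$ for which, for some $i\le N$, the ball of radius $1/(N\eta_i)$ about $z_t$ lies in the half-space and
\[
\big|N\big(F(z_t+\zeta/N)-F(z_t)\big)-\langle a_i,\zeta\rangle\big|\le\eta_i/2\qquad\text{for all }|\zeta|\le1/\eta_i .
\]
If $|\nabla F(z_t)-a_i|<\eta_i^2/4$ for some $i$, then $t\in I_N$ for all large $N$. So the measure of $I_N$ tends to $1$. Choose $N>4/\varepsilon$ for which it exceeds $1-\varepsilon$. By averaging, there is $s\in[0,1)$ such that at most $\varepsilon N$ of the numbers $t_r=(s+r)/N$, $0\le r<N$, lie outside $I_N$.

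For $t_r\in I_N$, with its index $i$, and almost all $j$, the map $\zeta\mapsto\varphi_j(z_{t_r}+\zeta/N)$ is an $\eta_i$-flat of scale $\ell_j/N$ with the slopes $g_1,\dots,g_k,a_i$. The points $x_r=\varphi_j(z_{(s+r)/N})$, $0\le r\le N$, then form a chain as required. This contradiction proves the claim.

By the claim, \eqref{eq:rules} and \eqref{eq:QN}, for large $\ell$ the norm of $R^+(\tau,\bo,\eta,\ell)\cap(B_{K\ell}(o)\times M)$ is at most
\[
\sum_{N\le N_0}2^N\big(Ce^{\nu\varepsilon\ell}\big)^2\big(Ce^{2\nu\ell/N}\big)^{\varepsilon N}\big(Ne^{(\beta+\varepsilon)\ell/N}\big)^N .
\]
Lemma \ref{lem:loc} now gives $\chi^+(\tau)\le\beta+(4\nu+2)\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
We show by downward induction on $k$ that $\chi^+(\tau)\le\beta$ for every type $\tau=(m;g_1,\dots,g_k)$ in which $k<m$ and the $g_i$ are linearly independent unit vectors. For $k\ge n$ the relations are empty for small $\eta$, by Lemma \ref{lem:dim}.

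Assume the statement for $k+1$. By Lemma \ref{lem:add} it suffices to show that $\chi(\tau,g)\le\beta$ for $g\in G$. If $|g|<1$, then Lemma \ref{lem:ext} and the induction hypothesis give
\[
\chi(\tau,g)\le\chi^+\big(m+1;(g_1,0),\dots,(g_k,0),\hat g\big)\le\beta .
\]
If $|g|=1$ and $k+1<m$, then $\chi(\tau,g)\le\chi^+(\tau,g)\le\beta$ by the induction hypothesis. If $|g|=1$ and $k+1=m$, then Lemma \ref{lem:full} applies.
\end{proof}

\section{Logarithmic HLS inequality on Cartan-Hadamard manifolds}\label{sec:HLS}

\subsection{Splitting a geodesic into three parts}
Fix a pole $o$. For an integer $s\ge0$, let $x^s$ be the point of the segment $[o,x]$ at distance $\min(s,\theta_x)$ from $x$.

\begin{proposition}\label{prop:three}
There are relations $R_T$, $T=0,1,2,\dots$, with
\[
\|R_T\|\le Ce^{\nu T/2-T/4},
\]
such that for all $x,y\in M$ there are integers $s,t,T\ge0$ with $s+t+T\le d(x,y)$ and $(x^s,y^t)\in R_T$.
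\end{proposition}

\begin{proof}
By Proposition \ref{prop:gap} there are $\eta'$ and an integer $\ell_0\ge1$ such that the relation $P=R^+((2;\emptyset),\emptyset,\eta',\ell_0)$ satisfies $\|P\|\le e^{(\beta+1/8)\ell_0}$. Take $\eta$ from Lemma \ref{lem:ext} for $m=1$, $\kappa=1/\sqrt2$ and this $\eta'$, and put $w=\ell_0/\eta^3$. All these numbers depend only on $n$.

Let $\gamma:[0,a]\to M$ be the unit-speed geodesic from $x$ to $y$. Let $D_0(r)$, $D_1(r)$ and $D_2(r)$ be the distances from $\gamma(r)$ to the convex sets $\{o\}$, $[o,x]$ and $[o,y]$. These functions are convex and $1$-Lipschitz. Define
\[
r_1=\max\{r:D_1(r)\le w\},\qquad r_2=\min\{r\ge r_1:D_2(r)\le w\},
\]
and put $s=\lfloor r_1\rfloor$, $T=\lfloor r_2-r_1\rfloor$, $t=\lfloor a-r_2\rfloor$. By the triangle inequality, $d(x^s,\gamma(r_1))$ and $d(y^t,\gamma(r_2))$ are at most $2w+1$. On $(r_1,r_2)$ all three functions $D_i$ exceed $w$.

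We claim that at every $r\in(r_1,r_2)$ one of them satisfies $|D_i'(r)|\le1/\sqrt2$. Suppose that $D_0'(r)>1/\sqrt2$. Then the angle at $q=\gamma(r)$ between $o$ and $y$ exceeds $3\pi/4$. Let $z$ be the point of $[o,y]$ nearest to $q$. The triangles $qzo$ and $qzy$ either have two equal vertices or have an angle of at least $\pi/2$ at $z$. So their angles at $q$ are at most $\pi/2$. It follows that $\pi/4\le\angle_q(z,y)\le\pi/2$, that is, $|D_2'(r)|\le1/\sqrt2$. If $D_0'(r)<-1/\sqrt2$, the same argument applies to $D_1$. This proves the claim.

Consider the nodes $r=r_1+k\ell_0$ with $0\le k<\lfloor T/\ell_0\rfloor$. Call a node {\em good} if the interval $I=[r-\ell_0/\eta,r+\ell_0/\eta]$ lies in $(r_1,r_2)$ and each $D_i'$ increases by at most $\eta^2/2$ on $I$. The $D_i'$ are monotone with values in $[-1,1]$, so at most $C$ nodes are not good.

At a good node $r$, choose $i$ with $|D_i'(r)|\le1/\sqrt2$. Let $z$ be the point of the corresponding convex set nearest to $\gamma(r)$. For $r'\in I$, \eqref{eq:proj} and the definition of a good node give
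\[
0\le d(z,\gamma(r'))-D_i(r')\le\frac{(\ell_0/\eta)^2}{2w}=\frac{\eta\ell_0}2,\qquad
|D_i(r')-D_i(r)-D_i'(r)(r'-r)|\le\frac{\eta\ell_0}2 .
\]
So $d(z,\cdot)$ has slope $D_i'(r)$ on the $\eta$-flat $\zeta\mapsto\gamma(r+\ell_0\zeta)$. By Lemma \ref{lem:ext}, $(\gamma(r),\gamma(r+\ell_0))\in P$.

Let $R_T$ be the union of all compositions
\[
\{d\le C\}\circ P_1\circ\dots\circ P_{\lfloor T/\ell_0\rfloor}\circ\{d\le C\}
\]
in which at most $C$ of the factors $P_k$ equal $\{d\le\ell_0\}$ and the others equal $P$. For $C$ large enough, $(x^s,y^t)\in R_T$. By \eqref{eq:rules},
\[
\|R_T\|\le C'(1+T)^Ce^{(\beta+1/8)T}\le C''e^{(\beta+1/4)T},
\]
and $\beta+\frac14=\frac\nu2-\frac14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KS}]
For $z\in\Lambda$, let $F_s(z)$ be the integral of $f$ over the set $\{x:p(x^s)=z\}$. These sets partition $M$, and each lies in a ball of radius $s+1$. Define $G_t$ from $g$ in the same way. By Proposition \ref{prop:three},
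\begin{equation}\label{eq:master}
\iint_{d(x,y)\le\ell}f(x)g(y)\dd x\dd y\le C\sum_{s+t+T\le\ell}e^{\nu T/2-T/4}\,\|F_s\|_{\ell^2}\|G_t\|_{\ell^2}.
\end{equation}

(i) By the Cauchy-Schwarz inequality, $\|F_s\|_{\ell^2}\le Ce^{\nu s/2}\|f\|_2$, and likewise for $G_t$. The terms with $s+t+T=k$ contribute at most $C(k+1)e^{\nu k/2}\|f\|_2\|g\|_2$. Summing over $k\le\ell$ gives the estimate.

(ii) Put $\alpha=\log^-\|f\|_\infty$ and $\alpha'=\log^-\|g\|_\infty$. Now $F_s$ is a probability vector whose entries are at most $C\min(1,e^{\nu s-\alpha})$. With $a=(\nu s-\alpha)/2$ and $b=(\nu t-\alpha')/2$, we get
\[
\|F_s\|_{\ell^2}\|G_t\|_{\ell^2}\le Ce^{-a^--b^-}\le Ce^{-\vartheta(|a|+|b|)+(1-\vartheta)(a+b)},\qquad\vartheta=\frac1{4\nu}.
\]
Let $r\ge0$ and $\nu\ell=\alpha+\alpha'-r$. Every term of \eqref{eq:master} has $a+b\le-(r+\nu T)/2$, so it is at most $Ce^{-r/4}e^{-T/8}e^{-\vartheta(|a|+|b|)}$. Summing over $s,t,T$, we find that independent points $X,Y$ with densities $f,g$ satisfy
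\[
\PP\big(\nu\,d(X,Y)\le\alpha+\alpha'-r\big)\le Ce^{-r/4}.
\]
Integration in $r$ proves the inequality. For the last assertion, take $f=g$ uniform on the set.
\end{proof}

\subsection{Proof of the inequality}
For $\rho\in\calA$ and a random point $X$ with density $\rho$, define the level
\[
L_\rho=\lfloor\log^-\rho(X)\rfloor\in\{0,1,2,\dots\}.
\]
It has finite mean, hence finite entropy. We prove the estimates for two different densities, as this will be needed in Section \ref{sec:exist}.

\begin{proposition}\label{prop:bil}
Let $X,Y$ be independent with densities $\rho,\sigma\in\calA$, and let $D=d(X,Y)$. Then
\begin{gather}
2n\,\EE\log^-D\le\int\rho\log^+\rho+\int\sigma\log^+\sigma+C,\label{eq:a}\\
\calS[\rho]+\calS[\sigma]+\EE\big[\nu D-2n\log^-D\big]\ge-H(L_\rho)-H(L_\sigma)-C,\label{eq:b}\\
\EE\log\big(1+\max(L_\rho,L_\sigma)\big)\le\EE\log(1+D)+C.\label{eq:c}
\end{gather}
\end{proposition}

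\begin{proof}
Put $\bar\rho=\max(\rho,1)$ and $\bar\sigma=\max(\sigma,1)$, and let $V=D^n\sqrt{\bar\rho(X)\bar\sigma(Y)}$. Let $0<t\le1$. Splitting according to the value $i$ of $\lfloor\log\bar\sigma(Y)\rfloor$, we obtain
\[
\PP\big(V\le t,\ \bar\sigma(Y)\le\bar\rho(X)\,\big|\,X\big)\le\sum_{0\le i\le\log\bar\rho(X)}e^{i+1}\cdot\frac{Ct}{\sqrt{e^i\bar\rho(X)}}\le Ct .
\]
By symmetry $\PP(V\le t)\le Ct$, so $\EE\log^-V\le C$. Since $2n\log^-D\le2\log^-V+\log\bar\rho(X)+\log\bar\sigma(Y)$, this proves \eqref{eq:a}.

Let $p_j=\PP(L_\rho=j)$, and for $p_j>0$ let $f_j$ be the density of $X$ given $L_\rho=j$. For $j\ge1$ we have $f_j\le e^{-j}/p_j$. Hence $\log^-\|f_j\|_\infty\ge j+\log p_j$, which is also true for $j=0$. Apply Theorem \ref{thm:KS}(ii) conditionally on both levels, and average:
\[
\nu\,\EE D\ge\EE L_\rho+\EE L_\sigma-H(L_\rho)-H(L_\sigma)-C .
\]
As $\EE L_\rho\ge\int\rho\log^-\rho-1$, and likewise for $\sigma$, this and \eqref{eq:a} give \eqref{eq:b}.

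Finally, for $k\ge1$ the volume bound gives $\PP(L_\sigma=k,\ 2\nu D<k)\le Ce^{k/2}e^{-k}$, and the same holds for $L_\rho$. So the event $\max(L_\rho,L_\sigma)>2\nu D$ contributes at most $C$ to the left side of \eqref{eq:c}. Its complement contributes at most $\EE\log(1+2\nu D)$.
\end{proof}

\begin{lemma}\label{lem:levels}
For all $\rho\in\calA$, $\displaystyle H(L_\rho)\le\iint\log(1+d(x,y))\rho(x)\rho(y)\dd x\dd y+C$.
\end{lemma}

\begin{proof}
Let $N=\lfloor\log(1+L_\rho)\rfloor$, and let $N'$ be an independent copy. Given $N$, the level takes at most $e^{N+1}$ values, so $H(L_\rho)\le\EE N+1+H(N)$. By independence, and by Gibbs' inequality with the weights $e^{-|k|/2}$,
\[
H(N)\le H(N-N')\le\tfrac12\EE|N-N'|+C .
\]
Since $\EE N+\frac12\EE|N-N'|=\EE\max(N,N')$, the lemma follows from \eqref{eq:c} with $\sigma=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HLS}]
By \eqref{eq:b} with $\sigma=\rho$ and Lemma \ref{lem:levels},
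\begin{equation}\label{eq:HLS2}
2\calS[\rho]+\EE\big[\nu D+2\log(1+D)-2n\log^-D\big]\ge-C .
\end{equation}
The function $\nu\theta+2\log(1+\theta)-2n\log^-\theta$ differs from $2\Psi_1(\theta)$ by at most $C$ on $(0,\infty)$.
\end{proof}

\section{Existence of a global minimizer}\label{sec:exist}

In this section $h$ satisfies the assumptions of Theorem \ref{thm:exist}, and constants may also depend on $h$. For all $\theta>0$,
\begin{equation}\label{eq:hlow}
h(\theta)\ge\nu\theta+A_\infty\log(1+\theta)-A_0\log^-\theta-C .
\end{equation}
Together with \eqref{eq:HLS2}, this gives
\begin{equation}\label{eq:coer}
E[\rho]\ge\Big(\frac{A_\infty}2-1\Big)\iint\log(1+d(x,y))\rho(x)\rho(y)\dd x\dd y-C\qquad\text{for all }\rho\in\calA .
\end{equation}
In particular $\inf_\calA E$ is finite. The next lemma is proved in Appendix \ref{app:comp}.

\begin{lemma}\label{lem:comp}
Let $\rho_k\in\calA$ satisfy $E[\rho_k]\to E_0<\infty$ and $\lim_{R\to\infty}\sup_k\int_{\theta_x>R}\theta_x\rho_k=0$. Then a subsequence converges weakly in $L^1(M)$ to some $\rho\in\calA$ with $E[\rho]\le E_0$.
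\end{lemma}

Estimate \eqref{eq:coer} does not give the tail condition of this lemma. We obtain it for a special minimizing sequence.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
{\em Step 1: minimizers on balls.} Fix $o$ and $r$. In Steps 1 and 2, constants may depend on $r$. For each integer $k>r$, Lemma \ref{lem:comp} provides a minimizer $\rho_k$ of $E$ among the densities in $\calA_{o,r}$ that vanish outside $B_k(o)$. If $\rho\in\calA_{o,r}$ has finite energy, its normalized restrictions to $B_k(o)$ belong to $\calA_{o,r}$, and their energies tend to $E[\rho]$ by dominated convergence. Hence $E[\rho_k]$ decreases to $\inf_{\calA_{o,r}}E$. By \eqref{eq:coer}, and since half of the mass lies in $B_r(o)$,
\begin{equation}\label{eq:logmom}
\iint\log(1+d(x,y))\rho_k(x)\rho_k(y)\dd x\dd y\le C,\qquad\int\log(1+\theta_x)\rho_k\dd x\le C .
\end{equation}

{\em Step 2: tails.} Let $R>\max(r,1)$ and $\varepsilon=\int_{\theta_x>R}\rho_k$. Then $\varepsilon\le\frac12$ and $\varepsilon\log R\le C$. Assume $\varepsilon>0$, and write $\rho_k=(1-\varepsilon)\rho'+\varepsilon\rho''$, where $\rho'$ and $\rho''$ are the normalized restrictions to $B_R(o)$ and to its complement. Let $D$ be the distance between independent points with densities $\rho'$ and $\rho''$. Expanding the energy gives
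\begin{equation}\label{eq:split}
E[\rho_k]=(1-\varepsilon)^2E[\rho']+\varepsilon^2E[\rho'']+\varepsilon(1-\varepsilon)J+\varepsilon\log\varepsilon+(1-\varepsilon)\log(1-\varepsilon),
\end{equation}
where $J=\calS[\rho']+\calS[\rho'']+\EE h(D)$. By \eqref{eq:hlow} and \eqref{eq:b},
\[
J\ge A_\infty\,\EE\log(1+D)-H(L_{\rho'})-H(L_{\rho''})-C .
\]
Since $\rho'\le2\rho_k$, Lemma \ref{lem:levels} and \eqref{eq:logmom} give $H(L_{\rho'})\le C$. Choose $\delta>0$ with $q:=A_\infty-1-\delta>1$. Gibbs' inequality with the weights $(1+j)^{-1-\delta}$, followed by \eqref{eq:c}, gives
\[
H(L_{\rho''})\le(1+\delta)\,\EE\log(1+L_{\rho''})+C\le(1+\delta)\,\EE\log(1+D)+C .
\]
Also $\EE\log(1+D)\ge\log R-\int\log(1+\theta_x)\rho'\ge\log R-C$. Therefore $J\ge q\log R-C$.

By minimality, $E[\rho']\ge E[\rho_k]$. We also know that $E[\rho'']\ge-C$ and $E[\rho_k]\le C$. Inserting these bounds in \eqref{eq:split} and dividing by $\varepsilon$, we obtain
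\[
\log\varepsilon\le-(1-\varepsilon)q\log R+C\le-q\log R+C .
\]
Thus $\int_{\theta_x>R}\rho_k\le CR^{-q}$, uniformly in $k$. As $q>1$, Lemma \ref{lem:comp} applies to $(\rho_k)$. The limit belongs to $\calA_{o,r}$ and minimizes $E$ there. This proves (i).

{\em Step 3: location.} The uniform density on a unit ball shows that $\inf_\calA E\le C$. If $E[\rho]\le\inf_\calA E+1$, then by \eqref{eq:coer} there is $x$ with $\int\log(1+d(x,y))\rho(y)\dd y\le C$. Markov's inequality gives (ii).

In the cocompact case there is $r_1$ such that every point can be moved into $B_{r_1}(o)$ by an isometry. The energy is invariant under isometries. By (ii), its infimum on $\calA$ equals its infimum on $\calA_{o,r_0+r_1}$, which is attained by (i).
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:dim}, \ref{lem:ext} and \ref{lem:two}}\label{app:flats}

{\em Ultralimits.} Fix a non-principal ultrafilter. Limits in $j$, and the words ``almost all $j$'', refer to it. Let $\varphi_j$ be $\eta_j$-flats or half-flats of dimension $m$ and scale $\ell_j$ in manifolds $M_j$, with $\eta_j\to0$. The ultralimit $\mathcal X$ of the pointed spaces $(M_j,d/\ell_j,\varphi_j(0))$ is a complete CAT(0) space \cite[Chapters I.5 and II.3]{BH}. The maps $\varphi_j$ converge to an isometric embedding $\varphi$ of $\R^m$, or of a half-space. For $1$-Lipschitz $u_j$, the functions $(u_j-u_j(\varphi_j(0)))/\ell_j$ converge to a $1$-Lipschitz function on $\mathcal X$, and slopes become exact in the limit. Real functions on a compact subset of $\R^m$ converge uniformly if they converge pointwise and are equi-Lipschitz up to errors that tend to zero. This lets us transfer statements about the limit back to almost all $j$.

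Suppose that the $\varphi_j$ are flats and that $d(o_j,\cdot)$ has slope $g_j\to g$ on $\varphi_j$. Let $b$ be the limit of these functions, so that $b(\varphi(z))=\langle g,z\rangle$. Then $d(o_j,\varphi_j(0))/\ell_j\to\infty$, because the distance to a point of $\mathcal X$ cannot be affine on a complete line. For $x\in\mathcal X$, the segments towards $o_j$ therefore converge to a unit-speed ray $(x_t)_{t\ge0}$ from $x$, with $b(x_t)=b(x)-t$. In the rescaled manifolds, with $a=d(x,o_j)$, the CAT(0) inequality reads
\[
d(x_t,y)^2\le\Big(1-\frac ta\Big)d(x,y)^2+\frac ta\big(d(o_j,y)^2-a^2\big)+t^2 .
\]
In the limit we obtain, for all $x,y\in\mathcal X$ and $t\ge0$,
\begin{equation}\label{eq:ray}
d(x_t,y)^2\le d(x,y)^2+2t\big(b(y)-b(x)\big)+t^2 .
\end{equation}

In each proof below we assume that the lemma fails for a sequence $\eta_j\to0$, and pass to the ultralimit.

\begin{proof}[Proof of Lemma \ref{lem:dim}]
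We use Jung's inequality to detect dimension, as in \cite{CaL}. Let a finite subset of $M$ have diameter $D$, circumcentre $o$ and circumradius $r$. The vectors $\log_ox$ of its farthest points contain $0$ in their convex hull, for otherwise moving $o$ would decrease the radius. They thus form a set of Euclidean circumradius $r$ and diameter at most $D$. Jung's theorem in $\R^n$ gives $r\le\sqrt{n/(2n+2)}\,D$.

Now take the $n+2$ vertices of a regular simplex with unit edges in the half-space. Their images under $\varphi$ lie within $\sqrt{n/(2n+2)}$ of a point of $\mathcal X$. The nearest point projection onto the image of $\varphi$ is $1$-Lipschitz, so we may take this point in the image. But the simplex has the larger circumradius $\sqrt{(n+1)/(2n+4)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Each point of the half-space of $\R^{m+1}$ has a unique form $(z,0)-t\hat g_j$ with $t\ge0$. Let $\Phi_j$ send it to the point at distance $t\ell_j$ from $\varphi_j(z)$ on the segment towards $o_j$. On any compact set, $\Phi_j$ is defined for almost all $j$. Moving two points towards $o_j$ by the same amount does not increase their distance, so the rescaled maps are equi-Lipschitz up to errors that tend to zero. Their limit is $\Phi((z,0)-t\hat g)=\varphi(z)_t$, and $b\circ\Phi=\langle\hat g,\cdot\rangle$.

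For $x=\varphi(z)$ and $y=\varphi(z')$, two applications of \eqref{eq:ray} give
\[
d(x_s,y_t)^2\le|z-z'|^2-2(s-t)\langle g,z-z'\rangle+(s-t)^2=\big|(z-z',0)-(s-t)\hat g\big|^2 .
\]
So $\Phi$ is $1$-Lipschitz. Fix $\zeta=(z,0)-t\hat g$. The function
\[
z'\mapsto d(\Phi(\zeta),\varphi(z'))^2-|\zeta-(z',0)|^2
\]
is convex and non-positive on $\R^m$, hence constant, and it vanishes at $z$. Thus $\Phi$ preserves distances to boundary points. If $\zeta_{m+1}>\zeta'_{m+1}$, the ray from $\zeta$ through $\zeta'$ meets the boundary at some $\zeta''$, and
\[
d(\Phi(\zeta),\Phi(\zeta'))\ge|\zeta-\zeta''|-|\zeta'-\zeta''|=|\zeta-\zeta'| .
\]
By continuity, $\Phi$ is an isometric embedding.

Let $u$ be $1$-Lipschitz with $u(\varphi(z))=\langle g',z\rangle$ and $|g'|=1$. Then $|u(\Phi(\zeta))-s|\le|\zeta-s(g',0)|$ for all real $s$. Letting $s\to\pm\infty$ gives $u(\Phi(\zeta))=\langle(g',0),\zeta\rangle$. This applies to the limit of any sequence of $1$-Lipschitz functions with unit slopes on $\varphi_j$. Hence, for almost all $j$, $\Phi_j$ has all the required properties, a contradiction.
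\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
In a sequence of counterexamples, both flats survive in the same ultralimit. We obtain isometric embeddings $\varphi,\varphi':\R^m\to\mathcal X$ with $d(\varphi(0),\varphi'(e_1))\le1-\delta$, and functions $b_i$ with $b_i(\varphi(z))=b_i(\varphi'(z))=\langle g_i,z\rangle$.

Apply \eqref{eq:ray} for $b_i$ with $x=\varphi(z)$ and $y=\varphi(z-tg_i)$. The right side vanishes, so $x_t=\varphi(z-tg_i)$. Now apply it with $y=\varphi'(z')$. It shows that
\[
\Theta(z,z')=d(\varphi(z),\varphi'(z'))^2-|z-z'|^2
\]
satisfies $\Theta(z-tg_i,z')\le\Theta(z,z')$ for $t\ge0$. The same holds in the second variable. Write $e_1=\sum c_ig_i$ and put $z=-\sum c_i^-g_i=e_1-\sum c_i^+g_i$. Then $\Theta(0,e_1)\ge\Theta(z,z)\ge0$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:loc}}\label{app:loc}

We combine two known devices: the logarithm map at a barycentre, which is used to obstruct embeddings of expanders (see \cite{Gr}), and the IMS localization formula \cite{CFKS}.

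Let $A=\hat R+\hat R^{\mathsf T}$. Its entries are non-negative and vanish at distances larger than $4\ell$. For finite $S\subset\Lambda$, let $\lambda(S)$ be the norm of the restriction $A_S$ of $A$ to $S$. It equals the maximum of $\langle Af,f\rangle$ over unit vectors $f\ge0$ supported in $S$. We have $\|R\|\le\sup_S\lambda(S)$.

{\em Step 1: one cut.} Let $N=\#S$ be large, depending on $n$, and put $L=\log N/(2\nu)$. A ball of radius $L$ contains at most $C\sqrt N\le N/2$ points of $S$. Let $o$ minimize $\sum_{x\in S}(d(o,x)^2+L^2)^{1/2}$, and set
\[
Y(x)=\frac{\log_ox}{(d(o,x)^2+L^2)^{1/2}}\in T_oM .
\]
The map $Y$ is $(1/L)$-Lipschitz, $|Y|\le1$, and $Y$ has mean zero on $S$. The mean of $|Y|^2$ on $S$ is at least $\frac14$. So for some coordinate $y$ of $Y$, the mean of $|y|$ is at least $1/(4n)$. With $\kappa=1/(16n)$, both $y^+$ and $y^-$ have mean at least $2\kappa$. Each of the sets $\{y\ge\kappa\}$ and $\{y\le-\kappa\}$ therefore contains at least $\kappa N$ points of $S$.

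Choose a $(C/L)$-Lipschitz function $\vartheta:M\to[0,\pi/2]$ that equals $\pi/2$ on the first set and $0$ on the second. Let $f$ be a maximizer for $\lambda(S)$, and put $f_1=f\cos\vartheta$ and $f_2=f\sin\vartheta$. Then $\|f_1\|^2+\|f_2\|^2=1$, and
\[
\langle Af_1,f_1\rangle+\langle Af_2,f_2\rangle=\sum_{x,x'}A(x,x')f(x)f(x')\cos\big(\vartheta(x)-\vartheta(x')\big)\ge\Big(1-\frac{C\ell^2}{\log^2N}\Big)\lambda(S).
\]
Hence there is $S'\subset S$ with $\#S'\le(1-\kappa)N$ and $\lambda(S')\ge(1-C\ell^2/\log^2N)\lambda(S)$.

{\em Step 2: iteration.} Repeat the cut as long as $\log\#S>K_1\ell$, where $K_1$ is large. Each cut lowers $\log\#S$ by at least $\kappa$, each factor is at least $\frac12$, and
\[
\sum_{i\ge0}\frac{C\ell^2}{(K_1\ell+\kappa i)^2}\le\frac{C'\ell}{K_1}.
\]
For a suitable $K_1=K_1(n,\varepsilon)$ we reach a set $S^*$ with $\#S^*\le e^{K_1\ell}$ and $\lambda(S)\le e^{\varepsilon\ell/2}\lambda(S^*)$.

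{\em Step 3: from a small set to a ball.} Fix an integer $q\ge K_1/\varepsilon$. A closed walk of length $2q$ from $x$ stays in $B_{4q\ell}(x)$. Therefore
\[
\lambda(S^*)^{2q}\le\operatorname{tr}A_{S^*}^{2q}\le e^{K_1\ell}\max_{x\in S^*}\lambda\big(S^*\cap B_{4q\ell}(x)\big)^{2q}.
\]
Finally, $\lambda(S^*\cap B_{4q\ell}(x))\le2\|R\cap(B_{4q\ell+1}(x)\times M)\|$. The lemma follows with $K=4q+1$. \qed

\section{Proof of Lemma \ref{lem:comp}}\label{app:comp}

The first moments of $\rho_k$ are bounded, so $\int\rho_k\log^-\rho_k$ is bounded by \eqref{eq:young}. By \eqref{eq:hlow} and \eqref{eq:a},
\[
E[\rho_k]\ge\Big(1-\frac{A_0}{2n}\Big)\int\rho_k\log^+\rho_k-\int\rho_k\log^-\rho_k-C .
\]
Hence $\int\rho_k\log^+\rho_k$ is bounded. The sequence is thus uniformly integrable and tight. By the Dunford-Pettis theorem, a subsequence converges weakly in $L^1$ to a probability density $\rho$. The tail condition gives $\int\theta_x\rho_k\to\int\theta_x\rho$.

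The functional $\int(\rho\log\rho+n\theta_x\rho+e^{-n\theta_x})$ is convex with a non-negative integrand, so it is weakly lower semi-continuous. Therefore $\calS[\rho]\le\liminf\calS[\rho_k]$ and $\rho\in\calA$.

We treat the singularity of $h$ as in \cite{FP}. For $0<\delta<1$ let $h_\delta=\max(h,h(\delta))$. Then $0\le h_\delta(\theta)-h(\theta)\le C(1+\log^-\theta)\mathbf 1_{\{\theta<\delta\}}$. By \eqref{eq:young}, the integral of $(h_\delta-h)(d(x,y))$ against $\rho_k\otimes\rho_k$ is at most
\[
C\sup_x\int_{B_\delta(x)}\frac{\mathrm dy}{d(x,y)}+C\Big(1+\int\rho_k\log^+\rho_k\Big)\sup_y\int_{B_\delta(y)}\rho_k .
\]
This tends to $0$ with $\delta$, uniformly in $k$. The function $h_\delta$ is lower semi-continuous and bounded below, and $\rho_k\otimes\rho_k\to\rho\otimes\rho$ weakly as measures. So
\[
\iint h(d)\,\rho\otimes\rho\le\iint h_\delta(d)\,\rho\otimes\rho\le\liminf_{k\to\infty}\iint h_\delta(d)\,\rho_k\otimes\rho_k .
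\]
Letting $\delta\to0$ and adding the entropy gives $E[\rho]\le E_0$. \qed

\end{document}
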